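\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title{\Large\bf On the choice of the limit in the fusion procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the variables in the fusion procedure for the symmetric group
can be merged along any sequence of skew diagrams, and we find all ribbon
decompositions for which they can be merged simultaneously.
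All directions of approach, and all well-defined consecutive evaluations,
give the same value if and only if the Young diagram contains no
$4\times4$ square. We also list the diagrams for which the limit in a
generic direction is finite.
\end{abstract}

\section{Introduction}

Solutions of the Yang--Baxter equation in irreducible tensor representations
of $GL_N$ are built from products of Yang $R$-matrices at special values of
the spectral parameters. Through the Schur--Weyl duality, the construction
is governed by the $\CC[\Sym_n]$-valued rational function
\[
\Phi(u)=\prod_{1\le i<j\le n}\varphi_{ij},\qquad
\varphi_{ij}=1-\frac{(i\,j)}{u_i-u_j},
\]
with the factors in the order $(1,2),(1,3),(2,3),(1,4),\dots$.
Let $T$ be a standard tableau of shape $\la\vdash n$, let
$c=(c_1,\dots,c_n)$ be its sequence of contents, and let $v_T$ be the
corresponding vector of the orthonormal Young basis.
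The {\it fusion procedure\/} recovers the matrix element
\[
\Phi_T=\sum_{s\in\Sym_n}(s\,v_T,v_T)\,s^{-1}
\]
as a limit of $\Phi(u)$ at $u=c$. Once $\la$ contains a $2\times 2$ square,
some factors are singular at $c$, and a way of approaching this point
has to be prescribed.

The procedure goes back to Jucys~\cite{j} and Cherednik~\cite{c}.
Nazarov~\cite{n} proved that $\Phi$ becomes regular at $c$ when the
differences $u_i-c_i$ are kept constant along the rows of $\la$;
see also \cite{gp}, and \cite{nt} for the columns of skew diagrams.
Grime replaced the rows by the principal hooks~\cite{g1}, and proposed a
version for ribbons, for which he obtained partial results~\cite[Ch.~5]{g2}.
Molev~\cite{m} showed that one may simply put $u_1=c_1$, then $u_2=c_2$,
and so on. His theorem has been carried over to many algebras, among
them the Hecke algebra~\cite{imo} and, recently, the Hecke--Clifford
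superalgebra~\cite{jklmz}. Each of these results concerns a
particular way of taking the limit.

Here we study how the answer depends on this choice.
Theorem~\ref{t:merge} allows groups of variables to be merged in any order,
provided that every group is a skew diagram. The main theorem of \cite{m}
is a special case. Theorem~\ref{t:ribbon} is a necessary and sufficient
condition for the ribbon version, and includes rows, columns and hooks.
These results suggest that any reasonable limit should equal $\Phi_T$.
Theorems~\ref{t:lines} and \ref{t:orders} show that this is true, both for
straight lines and for consecutive evaluations, precisely when $\la$ does
not contain the square $(4^4)$. The limit along a generic line is infinite
precisely when $\la$ contains $(7^4)$, $(4^7)$ or $(5^4,4)$.

The proofs rest on an expansion of $\Phi$ at an arbitrary point of $\CC^n$.
It uses the Yang--Baxter basis of Lascoux, Leclerc and Thibon~\cite{llt},
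together with the homogeneous generators of Khovanov--Lauda~\cite{kl} and
Rouquier~\cite{r}, realized in the Hecke algebra as in \cite{bk,r}.
We derive the few properties that we need. Poles of intertwining
operators between two irreducible modules, which are functions of one
variable, have been studied extensively; see e.g. \cite{kkko,d}.
A single step in Theorem~\ref{t:merge} is closely related to the theorem
of \cite{kkko} on simple heads, although we do not use that theorem.

\section{Young basis with parameters}

We regard $g\in\Sym_n$ as the {\it list\/} $(g(1),\dots,g(n))$, so that
right multiplication by $s_k=(k\ k+1)$ swaps two consecutive entries.
An {\it inversion\/} of $g$ is a pair $i<j$ with $j$ standing before $i$.
Their number is $\ell(g)$. We write $\tr h$ for the coefficient of
the identity in an element $h$ of the group algebra.

Let $K=\CC(u_1,\dots,u_n)$ and $R_k(t)=(ts_k+1)/(t+1)$.
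These elements satisfy the Yang--Baxter equation in its braid form, and
$R_k(t)R_k(-t)=1$. Hence the rules
\begin{equation}\label{vg}
v_1=1,\qquad v_{gs_k}=R_k(t)\,v_g,\qquad t=u_{g(k)}-u_{g(k+1)},
\end{equation}
define elements $v_g\in K[\Sym_n]$. They form a basis, because
\begin{equation}\label{lead}
v_g=\prod\frac{u_i-u_j}{u_i-u_j+1}\cdot g^{-1}+\text{shorter permutations},
\end{equation}
the product being over the inversions $i<j$ of $g$.
The next lemma is a case of the orthogonality relations of \cite{llt}.

\begin{lem}\label{l:trace}
The coefficient of $v_1$ in any $h\in K[\Sym_n]$ equals $\tr(h\,\Phi)$.
\end{lem}

\begin{proof}
Pass from $g_0=1$ to the reversed list $g_N=\omega$, $N=\binom n2$, by
swapping the pairs in the order of the factors of $\Phi$.
If $g_p=g_{p-1}s_k$ swaps $i<j$, then $R_k(u_i-u_j)^{-1}$ is proportional to
$s_k-(u_i-u_j)^{-1}=g_{p-1}^{-1}\,\varphi_{ij}\,g_p$.
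The product of the latter elements is $\Phi\,\omega$. So $\tr\Phi=1$, and
$\Phi\,\omega$ is proportional to $v_\omega^{-1}$. For $g\ne1$ the element
$v_gv_\omega^{-1}$ is a product of fewer than $N$ factors $R_k$.
It does not involve $\omega$, whence $\tr(v_g\Phi)=0$.
\end{proof}

Define $K$-linear operators on $K[\Sym_n]$ by $Y_k\,v_g=u_{g(k)}v_g$, and let
$s_k$ act by left multiplication. By \eqref{vg},
\begin{equation}\label{hecke}
Y_{k+1}s_k=s_kY_k+1,\qquad Y_l\,s_k=s_kY_l\quad(l\ne k,k+1).
\end{equation}
Since $Y_k\cdot1=u_k$, the matrices of the $Y_k$ in the basis of
permutations have polynomial entries.

Now let $c$ be an {\it arbitrary\/} point of $\CC^n$. Put $x=u-c$, and let
$\Oc\subset K$ be the ring of functions regular at $c$. Call distinct indices
$i,j$ {\it linked\/} if $c_i-c_j\in\{0,\pm1\}$. Set
$cg=(c_{g(1)},\dots,c_{g(n)})$ and $W_c=\{w\in\Sym_n\mid cw=c\}$.
Let $a(g)$ and $b(g)$ be the numbers of inversions $i<j$ of $g$ with
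$c_j=c_i+1$ and with $c_j=c_i$, respectively, and put
\[
d(g)=a(g)-b(g).
\]
Writing $i=g(k)$ and $j=g(k+1)$, define $K$-linear operators by
\begin{equation}\label{psi}
\psi_k\,v_g=\begin{cases}
(v_g-v_{gs_k})/(x_i-x_j)&\text{if }c_j=c_i,\\
(x_i-x_j)\,v_{gs_k}&\text{if }c_j=c_i+1,\\
v_{gs_k}&\text{otherwise}.
\end{cases}
\end{equation}
We shall speak of steps of the first, second and third kind.

\begin{lem}\label{l:psi}
We have $\psi_k=s_kP_k+Q_k$ with $P_k,Q_k\in\Oc[Y]=\Oc[Y_1,\dots,Y_n]$.
In particular, $\psi_k$ preserves $\Oc[\Sym_n]$.
\end{lem}

\begin{proof}
By the Cayley--Hamilton theorem, an element of $\Oc[Y]$ whose eigenvalues
are units of $\Oc$ is invertible in $\Oc[Y]$. Take a linear form $L$
separating the rearrangements $\gamma$ of $c$, and let $D_\gamma$ be the
product of the operators $L(Y)-L(ug)$ over all $g$ with $cg\ne\gamma$.
Its eigenvalue on $v_g$ is a unit if $cg=\gamma$ and zero otherwise.
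Hence the projection $D_\gamma(\sum_{\gamma'}D_{\gamma'})^{-1}$ onto the
span of the $v_g$ with $cg=\gamma$ lies in $\Oc[Y]$.
On this span only one case of \eqref{psi} occurs, and $\psi_kv_g$ equals
\[
\frac{1-s_k}{t+1}\,v_g,\qquad (ts_k+1)\,v_g\qquad\text{or}\qquad
\frac{ts_k+1}{t+1}\,v_g,
\]
respectively. Here $t$ is the eigenvalue of $Y_k-Y_{k+1}$, and $t+1$ is a
unit in the first and third cases.
\end{proof}

A factorization $g=s_{k_1}\cdots s_{k_l}$ is a path of swaps from $1$ to $g$.
Call it {\it direct\/} if no linked pair is swapped twice; shortest paths are
direct. Choose a direct path for each $g$, the empty one for $g=1$, and put
$\xi_g=\psi_{k_l}\cdots\psi_{k_1}v_1$.

\begin{prop}\label{p:exp}
The $\xi_g$ form an $\Oc$-basis of $\Oc[\Sym_n]$. If $\{\xi^g\}$ is the dual
basis for the form $\tr(hh')$, then
\begin{equation}\label{exp}
\Phi=\xi^1+\sum_{w\in W_c,\ w\ne1}f_w(x)\,\xi^w,
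\end{equation}
where $f_w$ is a nonconstant homogeneous rational function of degree $d(w)$.
Its poles lie on the hyperplanes $x_i=x_j$ with $c_i=c_j$.
\end{prop}

\begin{proof}
Expand $\xi_g$ by \eqref{psi}. At a step of the first kind the swap is
either performed or skipped. This does not affect the vector $ch$ of the
current list $h$, so each step has the same kind in all terms.
Every term is therefore a vector $v_h$ with $ch=cg$, multiplied by a fraction
\begin{equation}\label{frac}
\pm\,\frac{\text{product of $a(g)$ factors $x_i-x_j$ with $c_j=c_i+1$}}
{\text{product of $b(g)$ factors $x_i-x_j$ with $c_j=c_i$}}.
\end{equation}
If a swap is skipped, then $h$ has fewer linked inversions than $g$.
If none is, then $h=g$ and the factors in \eqref{frac} correspond to
inversions of $g$. The product of this last fraction and the leading
coefficient in \eqref{lead} is a unit of $\Oc$. Thus the transition matrix
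from the permutations to the $\xi_g$ has a unit as its determinant.
Its entries lie in $\Oc$ by Lemma~\ref{l:psi}.
Lemma~\ref{l:trace} now gives \eqref{exp}, with $f_w$ the coefficient of
$v_1$ in $\xi_w$.

It remains to show that $f_w$ is not constant for $w\ne1$.
Let $\partial_y$ be the divided difference operator of a permutation $y$,
built from $\partial_k=(z_k-z_{k+1})^{-1}(1-s_k)$, and let $\delta(y)$ be
the coefficient of the identity permutation in it. Let $w_r$ be the
permutation induced by $w$ on $\{i\mid c_i=r\}$. On the sublist of these
indices, the steps of the first kind form a reduced word for $w_r$ and act
as right multiplications by divided differences.
So the substitution $x=c+\ve z$ gives
\[
\lim_{\ve\to0}\ve^{b(w)}f_w(c+\ve z)=\pm\prod_r\delta(w_r).
\]
As $b(w)>0$, it suffices to show that $\delta(y)\ne0$.
For $L=\sum l_iz_i$ the Leibniz rule \cite[Ch.~II]{mac} reads
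$\partial_yL=y(L)\,\partial_y+\sum(l_i-l_j)\,\partial_{y(i\,j)}$,
summed over $i<j$ with $\ell(y(i\,j))=\ell(y)-1$. Hence
\[
\big(L-y(L)\big)\,\delta(y)=\sum(l_i-l_j)\,\delta\big(y(i\,j)\big).
\]
Take $z_i=l_i$ real and strictly decreasing. Then $L-y(L)>0$ for $y\ne1$,
and $\delta(y)>0$ by induction on $\ell(y)$.
\end{proof}

Call $x\in\CC^n$ {\it admissible\/} if $x_i\ne x_j$ whenever $i\ne j$ and
$c_i=c_j$. These are the directions of the lines through $c$ on which
all the factors $\varphi_{ij}$ are defined. Since
$f_w(\ve x)=\ve^{d(w)}f_w(x)$ and the $\xi^w(c)$ are linearly independent,
we obtain the following.

\begin{cor}\label{c:order}
For generic $x$, the order of the pole of $\Phi(c+\ve x)$ at $\ve=0$ is
\[
p(c)=-\min_{w\in W_c}d(w).
\]
If $p(c)=0$, then the limit at $\ve=0$ exists for all admissible $x$.
It is independent of $x$ if and only if $d(w)>0$ for all $w\ne1$ in $W_c$,
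and then it equals $\xi^1(c)$.\qed
\end{cor}

\noindent{\it Remark.}
The function $d$ is essentially the quadratic form used by Lusztig~\cite{l}
and Reineke~\cite{re} to decide whether a monomial lies in the canonical basis.
\medskip

Some components of $\Phi$ factorize completely. For a set $I$ of indices,
let $\Delta(I)$ be the product of the $x_i-x_j$ over $i<j$ in $I$.

\begin{lem}\label{l:mono}
Let $b(g)=0$. Let $I_1,\dots,I_m$ be disjoint sets of indices, each of which
occupies consecutive positions in $g$ and carries a single value of $c_i$.
Then there is $\eta\in\Oc[\Sym_n]$ with
\[
\tr(\eta\,\Phi)=\pm\frac{\prod(x_i-x_j)}{\Delta(I_1)\cdots\Delta(I_m)},
\]
the product being over the linked inversions of $g$.
\end{lem}

\begin{proof}
Obtain $\eta$ by applying the $\psi_k$ to $v_1$ in three stages:
along a shortest path to $g$, along a shortest path reversing each $I_p$,
and along the first path backwards. The second stage sends $v_g$ to
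$\sum\pm v_{gy}/\prod\Delta(I_p)$, where $y$ permutes the positions of each
$I_p$. This is the usual formula for the longest divided difference.
The other stages have no steps of the first kind, so the third sends
$v_{gy}$ to a multiple of $v_{gyg^{-1}}$. Only $y=1$ contributes to the
coefficient of $v_1$. In that term each linked inversion is swapped once in
each direction, and exactly one of the two steps is of the second kind.
\end{proof}

From now on $T$ is a fixed standard $\la$-tableau and $c$ is its content
vector. When we apply the above constructions at another point, we call that
point $c'$. We identify the cells of $\la$ with their entries in $T$.
The cell $(p,q)$ has content $q-p$, and we write
$(p,q)\preceq(p',q')$ if $p\le p'$ and $q\le q'$.
A {\it skew diagram\/} is a subset of $\la$ which is convex for this order;
it need not be connected.

Let $\Pi$ be a partition of $\la$ into skew diagrams, called {\it blocks}.
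Let $\Lambda_\Pi\subseteq\CC^n$ be the affine subspace with coordinates
$z_B$, $B\in\Pi$, given by $u_i=c_i+z_B$ for $i\in B$. A list is
{\it $\Pi$-standard\/} if $i$ stands before $j$ whenever $i\prec j$ lie in one
block. Let $M_\Pi$ be the vector space over the field of rational functions on
$\Lambda_\Pi$ with a basis $\bar v_g$ indexed by such lists, and set
$\bar v_g=0$ for all other lists. The formula
\[
s_k\bar v_g=-t^{-1}\,\bar v_g+(1+t^{-1})\,\bar v_{gs_k},\qquad
t=u_{g(k)}-u_{g(k+1)},
\]
defines an action of $\Sym_n$. Indeed, when the $z_B$ are integers far apart,
this is a rescaling of Young's orthogonal form for the skew diagram
obtained by moving the blocks apart (see e.g. \cite{ram}), and the
defining relations are rational identities in the $z_B$.
Define $\Phi_\Pi$ by requiring $\tr(h\,\Phi_\Pi)$ to be the coefficient of
$\bar v_1$ in $h\bar v_1$. Thus $\Phi_\Pi=\Phi$ if all blocks are single cells,
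and $\Phi_\Pi=\Phi_T$ if there is only one block.

The operators $Y_k\bar v_g=u_{g(k)}\bar v_g$ again satisfy \eqref{hecke}.
Hence, at any point $c'\in\Lambda_\Pi$, the map
\[
\pi:\Oc[\Sym_n]\to M_\Pi,\qquad h\mapsto h|_{\Lambda_\Pi}\,\bar v_1,
\]
commutes with the $s_k$ and $Y_k$. By Lemma~\ref{l:psi} it commutes with
the $\psi_k$, which act on the $\bar v_g$ by \eqref{psi}.

\begin{lem}\label{l:blocks}
{\rm(i)} If no two cells of different blocks are linked at
$c'\in\Lambda_\Pi$, then $\Phi_\Pi=\xi^1$ on $\Lambda_\Pi$.
In particular, $\xi^1(c)=\Phi_T$ for $c'=c$.

{\rm(ii)} Let $A\ne B$ be blocks, and let $c'$ be a generic point of the
hyperplane $z_A=z_B$ of $\Lambda_\Pi$. Let $S$ be the set of $\Pi$-standard
elements $w\ne1$ of $W_{c'}$. For a suitable choice of direct paths
we have, on $\Lambda_\Pi$,
\[
\Phi_\Pi=\xi^1+\sum_{w\in S}\kappa_w\,(z_A-z_B)^{d(w)}\,\xi^w,
\qquad\kappa_w\in\CC.
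\]
\end{lem}

\begin{proof}
The coefficient of $\xi^g$ in $\Phi_\Pi$ is the coefficient of $\bar v_1$
in $\pi(\xi_g)$. Two cells of one block with the same content are never
consecutive in a $\Pi$-standard list. So in case (i) no step of the first
kind is applied to a nonzero vector, and $\pi(\xi_g)$ is a multiple of
$\bar v_g$.

In case (ii), two cells are linked if and only if their contents differ by
at most $1$ and they lie in one block or in $A\cup B$. In particular, linked
cells are comparable. A list $g$ which is not $\Pi$-standard inverts two
adjacent cells $i\prec j$ of a block. Choose a linear extension $h$ of
$(\la,\preceq)$ in which $i,j$ are consecutive. Go from $1$ to $h$ by a
shortest path, swap $i$ and $j$, and continue to $g$ by a shortest path.
No linked pair is swapped before $h$ is reached. So this path is direct,
and the swap of $i$ and $j$ gives $\pi(\xi_g)=0$.
For $w\in S$, every factor in \eqref{frac} restricts to $0$ or
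$\pm(z_A-z_B)$.
\end{proof}

\section{Counting inversions}

Let $w$ be a permutation of the cells of a skew diagram which preserves
contents. Let $w_r$ be the permutation induced on the diagonal of
content $r$, whose cells we number in increasing order.
The cells of contents $r$ and $r+1$ form a chain $\Gamma_r$ in which the two
contents alternate. Let $E_r$ be the number of inversions of $w$ in $\Gamma_r$
with different contents, minus the number with equal contents.

Let $\al$ be whichever of $w_r,w_{r+1}$ acts on the diagonal of the first
cell of $\Gamma_r$, and let $\be$ be the other one. Extend both by fixed
points to elements of one group $\Sym_m$. The inversions with different
contents are counted by the two numbers
\begin{equation}\label{N}
N(\al,\be):=\#\{i\le j\mid\al_i>\be_j\}=\#\{i>j\mid\al_i\le\be_j\}.
\end{equation}
These agree because there are as many pairs with $i\le j$ as with
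$\al_i\le\be_j$. Therefore
\begin{equation}\label{dE}
2\,d(w)=\sum_rE_r,\qquad
E_r=E(\al,\be):=2N(\al,\be)-\ell(\al)-\ell(\be).
\end{equation}
Up to normalization, $E$ is the Maslov grading of grid diagrams, whose cyclic
invariance \cite{most} we use below. Part (i) of the next lemma is a case of
the Diaconis--Graham inequality~\cite{dg}.

\begin{lem}\label{l:E}
{\rm(i)} $E(\al,1)=E(1,\al)>0$ for $\al\ne1$.

{\rm(ii)} For $m=4$ we have $E(\al,\be)\ge0$, except that $E(\al,\be)=-1$ for
the four arrows $\al\to\be$ of the cycle
\begin{equation}\label{cycle}
3214\to4321\to1432\to2143\to3214.
\end{equation}

{\rm(iii)} For any $m$ we have $E(\al,\be)\ge-m^2/4-m$.
\end{lem}

\begin{proof}
(i) Both $N(\al,1)$ and $N(1,\al)$ equal $s=\frac12\sum|\al_i-i|$.
If $i<j$ and $\al_i>\al_j$, then $i<j\le\al_i$ or $\al_j<\al_i<j$.
There are $s$ pairs of the first type and fewer than $s$ of the second.

(ii) Move the first entries of $\al$ and $\be$ to the end. Then $\ell(\al)$,
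$\ell(\be)$ and $N$ increase by $m+1-2\al_1$, $m+1-2\be_1$ and
$m+1-\al_1-\be_1$, so $E$ is unchanged. Also
$E(\al^{-1},\be^{-1})=E(\al,\be)$ by \eqref{N}. Thus $E$ is invariant under
simultaneous left or right multiplication by the cycle $(1\,2\,3\,4)$.
The group generated by this cycle has three double cosets, of sizes
$4,16,4$, represented by $\be=1234,\,1243,\,4321$.
The first is covered by (i). Write $[\,\cdot\,]$ for the indicator of a
condition. For the other two, \eqref{N} gives
\begin{align*}
E(\al,1243)&=E(\al,1)+2\,[\al_4=4]-1,\\
E(\al,4321)&=2+2\,[4\in\{\al_1,\al_2\}]+2\,[\al_4\le2]-\ell(\al).
\end{align*}
The first expression is nonnegative by (i). In the second, $\ell(\al)\le4$
if either indicator vanishes. If both vanish, then $\ell(\al)\le2$ or
$\al=3214$, and the latter gives $-1$. Rotating the pair $(3214,4321)$
produces \eqref{cycle}.

(iii) Put $D_{ik}=[\al_i=k]-[\be_i=k]$,
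$U_{ik}=\sum_{i'\le i}D_{i'k}$ and $V_{ik}=\sum_{k'<k}D_{ik'}$. Then
\[
\sum_{i,k}U_{ik}V_{ik}=\ell(\al)+\ell(\be)-N(\al,\be)-N(\be,\al).
\]
The rows of $U$ and the columns of $V$ sum to zero. So the left hand side is
unchanged if we subtract its mean from each column of $U$ and from each row of
$V$. The entries of such a column or row differ by at most $1$, so afterwards
their squares sum to at most $m/4$. By the Cauchy--Schwarz inequality,
the left hand side is at most $m^2/4$.
Finally, $N(\al,\be)\ge N(\be,\al)-m$ by \eqref{N}.
\end{proof}

If $w\ne1$, apply part (i) at the smallest and at the largest $r$ with
$w_r\ne1$. This shows that
\begin{equation}\label{two}
\text{at least two of the numbers $E_r$ are positive.}
\end{equation}

\begin{lem}\label{l:shuffle}
Suppose that the skew diagram is a disjoint union of skew diagrams $A$ and $B$.
If $w\ne1$ inverts no comparable pair within $A$ or within $B$, then $d(w)>0$.
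\end{lem}

\begin{proof}
By \eqref{two} it suffices to show that $E_r\ge0$. The sets $A$ and $B$ cut
$\Gamma_r$ into two intervals, say with $A$ first. Give the cells of the two
diagonals the signs $+1$ and $-1$. In the sublist of $w$ formed by $\Gamma_r$
the signs alternate, and an inversion is a cell of $B$ standing before a
cell of $A$. Take a maximal run of cells of $B$ in this sublist.
It contributes $-\sigma\sigma'$ to $E_r$, where $\sigma$ is the sum of its
signs and $\sigma'$ is the sum of the signs of all later cells of $A$.
Both sums are alternating. So $\sigma$ is zero or the sign of the last cell
of the run, while $\sigma'$ is zero or the sign of the next cell.
Hence $\sigma\sigma'\le0$.
\end{proof}

\section{Fusion procedure}

Start with the function $\Phi$ and the partition of $\la$ into single cells.
A {\it merging\/} replaces two blocks $A$ and $B$, whose union is a skew
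diagram, by $A\cup B$, and evaluates the current function at $z_A=z_B$.

\begin{thm}\label{t:merge}
In any sequence of mergings all the evaluations are well-defined.
If the sequence leads to the partition $\Pi$, then the resulting function is
$\Phi_\Pi$. In particular, any $n-1$ successive mergings give $\Phi_T$.
\end{thm}

\begin{proof}
Let $\Pi'$ arise from $\Pi$ by merging $A$ and $B$, and apply
Lemma~\ref{l:blocks}(ii). An element $w\in S$ fixes the cells outside
$A\cup B$, and $d(w)>0$ by Lemma~\ref{l:shuffle}. So $\Phi_\Pi$ is regular
at $c'$, and its restriction to $\Lambda_{\Pi'}$ is that of $\xi^1$.
This is $\Phi_{\Pi'}$ by Lemma~\ref{l:blocks}(i).
\end{proof}

Since $\Phi$ depends only on differences, it follows that the consecutive
evaluations
\begin{equation}\label{consec}
\Phi(u)\big|_{u_{i_1}=c_{i_1}}\big|_{u_{i_2}=c_{i_2}}\cdots
\big|_{u_{i_n}=c_{i_n}}
\end{equation}
are well-defined and give $\Phi_T$ whenever all the sets $\{i_1,\dots,i_m\}$
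are skew diagrams. The case $i_m=m$ is the theorem of \cite{m}.

A {\it ribbon\/} is a nonempty connected skew diagram with at most one cell on
each diagonal. We say that a ribbon $A$ {\it obstructs\/} a ribbon $B$ if
there is a ribbon $C$ which is an upper set of $(A,\preceq)$ and whose
translate $C+(l,l)$ is a lower set of $(B,\preceq)$ for some $l>0$.

\begin{thm}\label{t:ribbon}
Let $\Pi$ be a partition of $\la$ into ribbons. The restriction of $\Phi$ to
$\Lambda_\Pi$ is regular at $c$ if and only if no ribbon of $\Pi$ obstructs
another. In that case its value at $c$ is $\Phi_T$.
\end{thm}

\begin{proof}
The restriction is defined factor by factor, and it equals $\Phi_\Pi$ by
Theorem~\ref{t:merge}. It is regular at $c$ if and only if it has no pole
along any hyperplane $z_A=z_B$. Let $c'$ be a generic point of such a
hyperplane.

Suppose there is a pole. Then the set $S$ of Lemma~\ref{l:blocks}(ii) has an
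element $w$. Write $a_r\in A$ and $b_r\in B$ for the cells of content $r$.
The involution $w$ exchanges $a_r$ and $b_r$ for $r$ in a nonempty set, and
fixes all other cells. Let $[p,q]$ be a maximal interval of this set, and
assume that $a_p\prec b_p$. As $w$ is $\Pi$-standard, for $p\le r<q$ we have
$a_r\prec a_{r+1}$ if and only if $b_r\prec b_{r+1}$. So
$C'=\{b_p,\dots,b_q\}$ is a translate of $C=\{a_p,\dots,a_q\}$ by some
$(l,l)$, $l>0$. If $a_q\prec a_{q+1}$, then $a_{q+1}\prec b_q$, and $w$
inverts $a_q,a_{q+1}$, which is impossible. The relations
$a_p\prec a_{p-1}$, $b_{q+1}\prec b_q$ and $b_{p-1}\prec b_p$ are excluded
in the same way. Thus $A$ obstructs $B$.

Conversely, let $A$ obstruct $B$, with $C=\{i_1<\dots<i_k\}$ and with
translate $C'=\{i'_1,\dots,i'_k\}$. The common contents of $A$ and $B$ form
an interval, and the two ribbons meet each chain $\Gamma_r$ in disjoint
intervals. Starting from $C$, we find that $i\prec j$ for all linked
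$i\in A$, $j\in B$. Consider the list
\[
A\setminus C,\quad i_1,i_1',\dots,i_k,i_k',\quad B\setminus C',\quad
\la\setminus(A\cup B),
\]
with each set written in increasing order. Its linked inversions correspond
to the $k-1$ pairs of adjacent cells of $C$. Lemma~\ref{l:mono}, applied at
$c'$ to the sets $\{i_p,i'_p\}$, gives $\tr(\eta\,\Phi)=\pm(z_A-z_B)^{-1}$ on
$\Lambda_\Pi$. So there is a pole.

The value will follow from Theorem~\ref{t:merge} once the ribbons are numbered
so that their partial unions are Young diagrams. We recall why this is
possible. Call the cell of least content of a ribbon its tail. Among the
ribbons whose tail has no cell of $\la$ below it, take the one, $B$, whose tail
has the largest content. We claim that $\la\setminus B$ is a Young diagram.
Otherwise, let $i\in B$ be the cell of least content having a lower or right
neighbour $j\in\la\setminus B$. If $j$ is below $i$, then $i$ is not the tail,
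so the left neighbour of $i$ is in $B$. By minimality so is the left neighbour
of $j$, and this cell contradicts minimality. Hence $j$ is to the right of
$i$, and a cell of $\la$ below $i$ must lie in $B$. A cell of $\la$ below $j$
would be a right neighbour of that cell outside $B$, again contradicting
minimality. Thus $j$ is a tail with no cell below it, contrary to the choice of
$B$. Now remove $B$ and argue by induction.
\end{proof}

We turn to arbitrary directions. Let $m_r$ be the number of cells of $\la$
of content $r$.

\begin{thm}\label{t:lines}
Consider the limit of $\Phi(c+\ve x)$ as $\ve\to0$, for admissible $x$.
\begin{enumerate}
\item[\rm(i)] If $\la$ does not contain $(4^4)$, then the limit equals
$\Phi_T$ for every $x$.
\item[\rm(ii)] If $\la$ contains $(4^4)$ but none of $(7^4)$, $(4^7)$,
$(5^4,4)$, then the limit exists for every $x$, but it depends on $x$.
\item[\rm(iii)] If $\la$ contains $(7^4)$, $(4^7)$ or $(5^4,4)$, then there is
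a pole for generic $x$.
\end{enumerate}
The order of the pole for generic $x$ is $p(c)=\frac18\sum_rm_r^2+O(n)$,
with an absolute implied constant.
\end{thm}

\begin{proof}
We use Corollary~\ref{c:order} and the equality $\xi^1(c)=\Phi_T$.
For a Young diagram, \eqref{dE} reads
\begin{equation}\label{dla}
2\,d(w)=\sum_{r\ge0}E(w_r,w_{r+1})+\sum_{r\le0}E(w_r,w_{r-1}).
\end{equation}
This expression is unchanged by transposing the diagram, or by enlarging it
and extending $w$ by fixed points.

In case (i) all the $w_r$ lie in $\Sym_3$. No arrow of \eqref{cycle} joins two
elements of $\Sym_3$, so no term is negative. By \eqref{two}, $d(w)>0$ for
$w\ne1$.

Next consider the following elements, whose remaining components are trivial:
\[
\begin{array}{lrl}
(4^4):&(w_{-1},w_0,w_1)&=(3214,\,2143,\,3214),\\
(7^4):&(w_0,\dots,w_4)&=(3214,\,4321,\,1432,\,2143,\,3214),\\
(5^4,4):&(w_{-2},\dots,w_2)&=(3214,\,2143,\,1432,\,2143,\,3214).
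\end{array}
\]
In each case the two outer terms of \eqref{dla} equal $1$, and all the terms
between them equal $-1$. So $d(w)=0,-1,-1$, respectively. This proves (iii),
and reduces (ii) to showing that $d\ge0$ on $W_c$.

In case (ii) the cell $(5,5)$ is absent, and so is one of $(4,5)$, $(5,4)$.
After transposing if necessary, we have $m_0=4$, $m_{-1}=3$ and $m_3\le3$.
Only the terms $E(w_0,w_{-1})$, $E(w_0,w_1)$, $E(w_1,w_2)$, $E(w_2,w_3)$
can be negative. If all four were, then $w_{-1}=3214$, and \eqref{cycle}
would give $w_0=2143$, $w_1=3214$, $w_2=4321$ and $w_3=1432\notin\Sym_3$.
Hence $2d(w)\ge2-3$ for $w\ne1$ by \eqref{two}, and $d(w)\ge0$ as it is
an integer.

Finally, Lemma~\ref{l:E}(iii) gives $p(c)\le\frac18\sum m_r^2+O(n)$, since
$\sum m_r=n$ and $m_0^2\le n$. For the opposite bound, let $w_r$ reverse the
whole diagonal for even $r$, and reverse each of its two halves for odd $r$.
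Consider two neighbouring diagonals of lengths $m+O(1)$. They contain
$m^2/2+O(m)$ and $m^2/4+O(m)$ inversions. Each cell of the halved diagonal
forms an inversion with $m/2+O(1)$ cells of the other one.
So the corresponding term of \eqref{dla} is $-m^2/4+O(m)$, and summation
completes the proof.
\end{proof}

An evaluation $u_i=c_i$ need not be defined. However, we can always take the
constant term of the Laurent expansion in $u_i-c_i$, treating the remaining
variables as indeterminates.

\begin{thm}\label{t:orders}
If $\la$ does not contain $(4^4)$, then taking the constant terms of $\Phi$
consecutively, in any of the $n!$ orders, gives $\Phi_T$. In particular,
\eqref{consec} equals $\Phi_T$ whenever it is well-defined.
If $\la$ contains $(4^4)$, then there is an order for which \eqref{consec}
is well-defined and different from $\Phi_T$.
\end{thm}

\begin{proof}
In the first case, expand \eqref{exp} as an iterated Laurent series in the
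$x_i$, in the chosen order. The $\xi^w$ are power series, and all monomials of
$f_w$ have total degree $d(w)>0$. So the constant term is $\xi^1(c)=\Phi_T$.

Now let $\la$ contain $(4^4)$, and write $pq$ for the cell $(p,q)$.
Take the cells in the order
\[
23,\ 13,\ 12,\ 24,\ 11,\ 32,\ 42,\ 43,\ 31,\ 44,\ 22,\ 33,\ 34,\ 21,\ 14,\ 41,
\]
followed by the remaining cells in the order of their entries.
Colour the cells of $\la$ by the pattern
\[
\begin{array}{cccc|ccc}
\mathsf a&\mathsf a&\mathsf b&\mathsf e&\mathsf e&\mathsf e&\cdots\\
\mathsf f&\mathsf c&\mathsf b&\mathsf a&\mathsf a&\mathsf a&\cdots\\
\mathsf d&\mathsf c&\mathsf b&\mathsf g&\mathsf g&\mathsf g&\cdots\\
\mathsf h&\mathsf c&\mathsf d&\mathsf d&\mathsf d&\mathsf d&\cdots\\ \hline
\mathsf h&\mathsf c&\mathsf f&\mathsf b&\mathsf k_5&\mathsf k_5&\cdots\\
\mathsf h&\mathsf c&\mathsf f&\mathsf b&\mathsf k_6&\mathsf k_6&\cdots\\
\vdots&\vdots&\vdots&\vdots&\vdots&\vdots&
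\end{array}
\]
No colour occurs twice on a diagonal. Moreover, the following holds.
\begin{quote}
$(*)$ If $j$ is taken before $i$ and $c_j=c_i$, then some cell $k$ taken before
$i$ has the colour of $j$, has content $c_i\pm1$, and lies between $i$ and $j$
for $\prec$.
\end{quote}
Inside the square, the fourteen triples $(i,j;k)$ are
\begin{gather*}
(12,23;13),\ (24,13;23),\ (43,32;42),\ (31,42;32),\ (44,11;12),\\
(22,11;12),\ (22,44;43),\ (33,11;12),\ (33,44;43),\ (33,22;32),\\
(34,23;33),\ (34,12;24),\ (21,32;22),\ (21,43;31).
\end{gather*}
If $i$ is outside the square, then $j\prec i$. Each colour of the pattern is a
chain, and we take for $k$ the successor of $j$ in its colour. This is the
right or lower neighbour of $j$, except for $j=12,31,33,21$. For these cells
$k=24,43,54,53$, while $i\succeq45,53,55,54$, respectively.
In all cases $k\prec i$, which proves $(*)$.

Let $Z_m$ be the subspace where $x$ vanishes on the first $m$ cells.
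Let $L_m\supseteq Z_m$ be the subspace where $x$ takes equal values on those
of the first $m$ cells which share a colour. The restrictions $\Phi|_{L_m}$
are defined factor by factor. We show by induction on $m$ that
$\Phi|_{L_{m-1}}$, and hence $\Phi|_{L_m}$, is regular at a generic point of
$Z_m$. Let $i$ be the $m$-th cell. A polar hyperplane of $\Phi|_{L_{m-1}}$
containing $Z_m$ has the form $x_j=x_{j'}$, where $j,j'$ are among the first
$m$ cells and have equal contents. If neither is $i$, the hyperplane contains
$Z_{m-1}$, contrary to the induction hypothesis. So let $c'$ be a generic
point of a hyperplane $x_i=x_j$ of $L_{m-1}$. Then $W_{c'}=\{1,w\}$ with
$w=(i\,j)$, and $d(w)\ge0$ by $(*)$. By \eqref{frac}, the restriction of $f_w$
to $L_{m-1}$ is a constant multiple of $(x_i-x_j)^{d(w)}$.
Thus \eqref{exp} has no pole there, and the induction is complete.

As $Z_m\subset Z_{m-1}\subseteq L_{m-1}$, the first $m$ evaluations are
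well-defined and give the restriction of $\Phi|_{L_m}$ to $Z_m$.
The final result $F$ is therefore the value of $\Phi|_{L_n}$ at $c$.
Apply Lemma~\ref{l:mono} at $c$ to the list
\[
g=(\,\underline{11,\,22},\ 13,\,31,\,14,\,41,\ \underline{12,\,23,\,34},\
\underline{21,\,32,\,43},\ 24,\,42,\ \underline{33,\,44},\ \dots),
\]
where the sets $I_p$ are underlined and the remaining cells follow in
increasing order. We get $\tr(\eta\,\Phi)=\pm f(x)$, where
\begin{equation}\label{f}
\begin{aligned}
f(x)={}&\frac{(x_{12}-x_{22})(x_{12}-x_{13})(x_{34}-x_{33})(x_{34}-x_{24})}
{(x_{11}-x_{22})\,\Delta(\{12,23,34\})}\\
&\times\frac{(x_{21}-x_{22})(x_{21}-x_{31})(x_{43}-x_{33})(x_{43}-x_{42})}
{(x_{33}-x_{44})\,\Delta(\{21,32,43\})}.
\end{aligned}
\end{equation}
On $L_n$, the numerator and the denominator both consist of the differences
for the pairs of colours
$\mathsf{ab},\mathsf{ac},\mathsf{ag},\mathsf{bd},\mathsf{bg},
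\mathsf{cd},\mathsf{cf},\mathsf{df}$. Hence $\tr(\eta(c)F)=\pm1$.
On the other hand, $g$ is not standard for the partition with one block.
The first stage in the construction of $\eta$ thus gives $\pi(\eta)=0$,
so that $\tr(\eta(c)\Phi_T)=0$. Therefore $F\ne\Phi_T$.
\end{proof}

\noindent{\it Remark.}
Theorem~\ref{t:merge} gives a sufficient condition for \eqref{consec} to be
well-defined. We do not have a combinatorial description of all the orders
with this property.

\medskip
\noindent{\it Example.}
Let $\la=(4^4)$, and suppose that $w\ne1$ and $d(w)=0$. By \eqref{two}, both
terms $E(w_0,w_{\pm1})$ are negative, so $w_0=2143$ and $w_{\pm1}=3214$.
Since $E(3214,2134)=2$, the other components are trivial. Thus $w$ is unique,
and the limit in the direction $x$ is $\Phi_T+f_w(x)\,\xi^w(c)$.
Pairing it with $\eta(c)$ shows that $f_w$ is proportional to \eqref{f}. Hence
\[
\lim_{\ve\to0}\Phi(c+\ve x)=\Phi_T+f(x)\,\Theta
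\]
for a fixed nonzero $\Theta\in\CC[\Sym_{16}]$. For instance, take
$x_{pq}=p\,y+q\,z$ with $y+z\ne0$. The limit is
\[
\Phi_T+\frac{y^4z^4}{4\,(y+z)^8}\,\Theta.
\]
In this family it equals $\Phi_T$ only for the row procedure $z=0$ and
the column procedure $y=0$.

\begin{thebibliography}{99}
\small

\bibitem{bk} J. Brundan and A. Kleshchev, {\it Blocks of cyclotomic Hecke
algebras and Khovanov--Lauda algebras}, Invent. Math. {\bf 178} (2009).

\bibitem{c} I. V. Cherednik, {\it On special bases of irreducible
finite-dimensional representations of the degenerate affine Hecke algebra},
Funct. Anal. Appl. {\bf 20} (1986).

\bibitem{dg} P. Diaconis and R. L. Graham, {\it Spearman's footrule as a
measure of disarray}, J. Roy. Statist. Soc. Ser. B {\bf 39} (1977).

\bibitem{d} J. Droschl, {\it Poles of intertwining operators in terms of
irreducible components of Lusztig's characteristic variety in type A},
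arXiv:2508.13817.

\bibitem{g1} J. Grime, {\it The hook fusion procedure}, arXiv:math/0502521.

\bibitem{g2} J. Grime, {\it The hook fusion procedure and its
generalisations}, PhD thesis, York, 2007, arXiv:0708.1109.

\bibitem{gp} V. Guizzi and P. Papi, {\it A combinatorial approach to the
fusion process for the symmetric group}, European J. Combin. {\bf 19} (1998).

\bibitem{imo} A. P. Isaev, A. I. Molev and A. F. Os'kin, {\it On the
idempotents of Hecke algebras}, Lett. Math. Phys. {\bf 85} (2008).

\bibitem{jklmz} N. Jing, I. Kashuba, M. Liu, A. Molev and J. Zhang,
{\it Fusion procedure for the Hecke--Clifford superalgebra}, arXiv:2611.39520.

\bibitem{j} A. Jucys, {\it On the Young operators of the symmetric group},
Lietuvos Fizikos Rinkinys {\bf 6} (1966).

\bibitem{kkko} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, {\it Simplicity
of heads and socles of tensor products}, Compos. Math. {\bf 151} (2015).

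\bibitem{kl} M. Khovanov and A. Lauda, {\it A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory {\bf 13} (2009).

\bibitem{llt} A. Lascoux, B. Leclerc and J.-Y. Thibon, {\it Flag varieties
and the Yang--Baxter equation}, Lett. Math. Phys. {\bf 40} (1997).

\bibitem{l} G. Lusztig, {\it Tight monomials in quantized enveloping
algebras}, Israel Math. Conf. Proc. {\bf 7} (1993).

\bibitem{mac} I. G. Macdonald, {\it Notes on Schubert polynomials},
LaCIM, Montr\'eal, 1991.

\bibitem{most} C. Manolescu, P. Ozsv\'ath, Z. Szab\'o and D. Thurston,
{\it On combinatorial link Floer homology}, Geom. Topol. {\bf 11} (2007).

\bibitem{m} A. I. Molev, {\it On the fusion procedure for the symmetric
group}, Rep. Math. Phys. {\bf 61} (2008), arXiv:math/0612207.

\bibitem{n} M. Nazarov, {\it Yangians and Capelli identities},
Amer. Math. Soc. Transl. Ser. 2 {\bf 181} (1998).

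\bibitem{nt} M. Nazarov and V. Tarasov, {\it On irreducibility of tensor
products of Yangian modules associated with skew Young diagrams},
arXiv:math/0012039.

\bibitem{ram} A. Ram, {\it Skew shape representations are irreducible},
Contemp. Math. {\bf 325} (2003).

\bibitem{re} M. Reineke, {\it Monomials in canonical bases of quantum groups
and quadratic forms}, J. Pure Appl. Algebra {\bf 157} (2001).

\bibitem{r} R. Rouquier, {\it 2-Kac--Moody algebras}, arXiv:0812.5023.

\end{thebibliography}

\end{document}
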